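\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}

\newcommand{\dl}{\mathrm{dl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\title{Derived length and orbit sizes in noncoprime actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite solvable group that acts faithfully on a finite abelian group $V$ with $m$ different orbit sizes. A theorem of T.\ M.\ Keller bounds the derived length of $G$ logarithmically in $m$, provided that $V$ is completely reducible. In this paper, we determine the order of growth without this hypothesis, and it turns out to be linear. We prove that the derived length is always at most $2m+O(\log m)$. On the other hand, for every $d$ and every sufficiently large prime $p$ we construct a $p$-group of derived length at least $d$ that acts faithfully on a vector space of characteristic $p$ with at most $3d$ orbit sizes. For an arbitrary prime $p$, the construction gives at most $2d^2$ orbit sizes, so the logarithmic bound fails in every characteristic. The examples come from a general result which realizes any $p$-group as a quotient of a linear $p$-group with few orbit sizes.
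\end{abstract}

\section{Introduction}

Two basic questions about an action of a finite group are how large its orbits must be and how many different sizes they must have. For a $p$-group acting faithfully and coprimely on a finite group, T.\ M.\ Keller \cite{Ke26a,Ke26b} recently gave a sharp answer to the first question for the orbits on conjugacy classes and on irreducible characters. The present paper is about the second question, and about what happens to it when coprimality is dropped.

If a group $G$ acts on a finite abelian group $V$, we write $m(G,V)$ for the number of different sizes of the $G$-orbits on $V$, and we write $\dl(G)$ for the derived length of a solvable group $G$. The main known result is the following theorem of Keller \cite{Ke02}, which we state in the refined form obtained in \cite{Ke06}. All logarithms are to base $2$.

\begin{theorem}[Keller]\label{keller}
There are constants $C_1,C_2>0$ with the following property. Let $G$ be a finite solvable group and $V$ a finite faithful irreducible $G$-module of characteristic $r$. If the sizes of the $G$-orbits on $V$ have exactly $m'$ different $r'$-parts, then $\dl(G)\le C_1\log m'+C_2$.
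\end{theorem}

In particular, $\dl(G)\le C_1\log m(G,V)+C_2$ whenever $V$ is faithful and completely reducible, and this covers all coprime actions on vector spaces.

Much of the interest in this bound comes from the Taketa problem. The derived length of a $p$-group is at most the number of its irreducible character degrees (see \cite[Chapter 5]{IsCT}), and it has long been suspected that the true bound, even for solvable groups, is logarithmic. Keller used his orbit theorem to prove such a bound for the quotient by the Fitting subgroup, first for character degrees \cite{Ke02} and then for class sizes \cite{Ke06}. What is left over is the Fitting subgroup itself. There one meets $p$-groups acting on abelian $p$-groups, and for these actions Theorem \ref{keller} gives no information.

It is therefore natural to ask whether $\dl(G)$ is bounded in terms of $m(G,V)$ for arbitrary faithful modules, and whether the bound is again logarithmic. Our first main result answers the first question.

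\begin{thmA}
Let $G$ be a finite solvable group that acts faithfully on a finite abelian group $V$, and put $m=m(G,V)$. Then
$$\dl(G)\le 2m-2+C_1\log m+C_2,$$
where $C_1$ and $C_2$ are as in Theorem \ref{keller}. If $G$ and $V$ are both $p$-groups, then $\dl(G)\le 2m-2$.
\end{thmA}

The answer to the second question is negative in every characteristic, and the linear term in Theorem A is really there.

\begin{thmB}
Let $p$ be a prime and $d\ge1$. Then there exist a finite $p$-group $P$ with $\dl(P)\ge d$ and a finite faithful $\Fp P$-module $V$ such that
$$m(P,V)\le d\left(2+\left\lceil\frac{2d-2}{\log p}\right\rceil\right).$$
In particular, $m(P,V)\le 2d^2$, and if $p\ge4^{d-1}$, then $m(P,V)\le3d$.
\end{thmB}

For comparison, the upper unitriangular group of degree $n=2^{d-1}+1$ over $\Fp$ has derived length $d$, and it has $n$ orbit sizes on its natural module.

Theorem B is a special case of a result about arbitrary $p$-groups, for which we need one piece of notation.

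\begin{definition}\label{loewy}
For a finite $p$-group $A$, let $\ell(A)$ be the least integer $\ell\ge1$ such that the $\ell$th power of the augmentation ideal of $\Fp A$ is zero.
\end{definition}

If $A$ is elementary abelian of rank $r$, then $\ell(A)=r(p-1)+1$.

\begin{thmC}
Let $H$ be a nontrivial finite $p$-group, and let $H=H_0\ge H_1\ge\cdots\ge H_d=1$ be a series of normal subgroups with abelian factors. Let $e_1,\dots,e_d$ be positive integers with $p^{e_j}\ge\ell(H_{j-1}/H_j)$ for all $j$. Then there exist a finite $p$-group $P$ having $H$ as a quotient and a finite faithful $\Fp P$-module $V$ such that
$$m(P,V)\le d+e_1+\cdots+e_d.$$
\end{thmC}

For instance, if the factors of the derived series of $H$ are elementary abelian of rank at most $p$, then $3\,\dl(H)$ orbit sizes suffice, whatever the nilpotency class of $H$ may be. Together, Theorems A and B determine the order of growth of the best possible bound.

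\begin{corD}
Let $\delta(m)$ be the largest derived length of a finite solvable group which acts faithfully on some finite abelian group with at most $m$ orbit sizes. Then
$$\lfloor m/3\rfloor\le\delta(m)\le(2+o(1))\,m .$$
\end{corD}

Thus a logarithmic bound in the Taketa problem cannot come from a version of Theorem \ref{keller} for $p$-groups in characteristic $p$. We stress that we neither prove nor disprove the logarithmic bound for character degrees; see Section 7.

The earlier results closest to Theorem A that we know of concern class sizes. K.\ Ishikawa \cite{Ish} showed that a $p$-group with two class sizes has nilpotency class at most $3$, and this was extended by A.\ Mann \cite{Ma} and I.\ M.\ Isaacs \cite{Is08} to the subgroup generated by the smallest classes. Isaacs' proof rests on the observation that certain commutators lie in smaller classes than the elements they come from. Lemma \ref{quadratic} below is a version of this observation for modules.

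Let us indicate how the proofs work. Lemma \ref{quadratic} produces a smaller orbit from a given one, but only if a suitable normal subgroup acts quadratically on the given vector. For Theorem A we use products of augmentation ideals to single out vectors for which this step can be repeated about $\dl(G)/2$ times.

For Theorem C we alternate two constructions. The first covers a given module by one in which every vector either has one of very few stabilizers or is fixed by the next term of the series. It uses relation modules of free groups, in the spirit of W.\ Gasch\"utz \cite{Ga}. The second takes the fixed vectors, whose orbit sizes are out of control, and makes all these sizes equal. This requires a new module, but the next term of the series acts trivially on it, so the process ends after $d$ rounds.

In Section 2 we prove some auxiliary results. Theorem A is proved in Section 3. The two constructions are carried out in Sections 4 and 5, where we obtain Theorem C, and in Section 6 we deduce Theorem B and Corollary D. Section 7 lists some questions that remain.

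\section{Auxiliary results}

Modules are finite left modules and are written additively. Groups are finite, except for the free groups which appear below and their subgroups. We write $Gv$ for the orbit and $C_G(v)$ for the stabilizer of a vector $v$. For a group $K$ we put $\gamma_3(K)=[K',K]$, and $K^n$ is the subgroup generated by the $n$th powers. Our commutators are $[k,l]=k^{-1}l^{-1}kl$.

\begin{definition}\label{delta}
If $K\trianglelefteq G$, we let $\Delta(K)$ be the ideal of $\Z G$ generated by the elements $k-1$ with $k\in K$. We say that $K$ acts unipotently on a $G$-module $V$ if $\Delta(K)^nV=0$ for some $n$.
\end{definition}

We begin with some standard properties of these ideals.

\begin{lemma}\label{ideals}
Let $K$ and $L$ be normal subgroups of $G$. Then the following hold.
\begin{enumerate}[(a)]
\item $\Delta(K)=\sum_{k\in K}\Z G(k-1)=\sum_{k\in K}(k-1)\Z G$.
\item $\Delta([K,L])\subseteq\Delta(K)\Delta(L)+\Delta(L)\Delta(K)$.
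\item $\Delta(K)\Delta(L)\subseteq\Delta(L)\Delta(K)+\Delta([K,L])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $g(k-1)=(gkg^{-1}-1)g$. For $k\in K$ and $l\in L$ we have
$$(k-1)(l-1)-(l-1)(k-1)=lk\,([k,l]-1).$$
The elements $g\in G$ for which $g-1$ lies in a given ideal form a subgroup, so this identity gives (b). By (a), the ideal $\Delta(K)\Delta(L)$ is spanned by the elements $(k-1)(l-1)g$ with $g\in G$, so the identity also gives (c).
\end{proof}

By (b) and induction, the ideal belonging to the $n$th term of the lower central series of $K$ lies in $\Delta(K)^n$. In particular,
\begin{equation}\label{powers}
\Delta(K')\subseteq\Delta(K)^2\quad\text{and}\quad\Delta(\gamma_3(K))\subseteq\Delta(K)^3,
\end{equation}
and a normal subgroup which acts faithfully and unipotently is nilpotent.

The next lemma is our variation of the idea in \cite{Is08}.

\begin{lemma}\label{quadratic}
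Let $V$ be a $G$-module, let $B\trianglelefteq G$, and let $u\in V$ with $\Delta(B)^2u=0$. If $b\in B$ and $w=(b-1)u\neq0$, then $|Gw|<|Gu|$.
\end{lemma}

\begin{proof}
Let $C$ be the stabilizer in $G$ of the image of $u$ in $V/C_V(B)$. Clearly $C_G(u)\le C$, and $B\le C$ by hypothesis. Put $T=\{(c-1)u\mid c\in B\}$, so that $0\in T$ and $|T|=|Bu|\le|Cu|$. If $g\in C$, then $gu-u$ is fixed by $B$, and hence
$$gw=(gbg^{-1}-1)gu=(gbg^{-1}-1)u\in T.$$
Thus $Cw\subseteq T-\{0\}$, and so $|Cw|<|Cu|$. It follows that
$$|Gw|\le|G:C|\,|Cw|<|G:C|\,|Cu|=|Gu|.\qedhere$$
\end{proof}

Orbit sizes on a quotient module need not occur on the module itself, but their parts prime to the characteristic do.

\begin{lemma}\label{lift}
Let $G$ be solvable, let $V$ be a $G$-module, and let $X$ be a composition factor of $V$ of characteristic $r$. Then for every $x\in X$ there exists $v\in V$ such that $|Gx|$ and $|Gv|$ have the same $r'$-part.
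\end{lemma}

\begin{proof}
There is a submodule $W$ of $V$ which maps onto $X$. Replacing $W$ by its Sylow $r$-subgroup, we may assume that $W$ is an $r$-group. Let $L$ be a Hall $r'$-subgroup of $C_G(x)$. By coprime action, $x$ has a preimage $v\in W$ which is fixed by $L$. Then $L\le C_G(v)\le C_G(x)$, so that $|C_G(x):C_G(v)|$ is a power of $r$.
\end{proof}

Finally, we need a well-known property of relation modules, which were studied in \cite{Ga}.

\begin{lemma}\label{relation}
Let $F$ be a free group, let $R\trianglelefteq F$, and let $p$ be a prime. If $g\in F-R$ and $g^p\in R$, then $g^p\notin R'R^p$.
\end{lemma}

\begin{proof}
The group $L=\langle g\rangle R$ is free, and $L/R\cong\Z/p\Z$. Hence the natural map $L\to\Z/p\Z$ lifts to a homomorphism $\lambda:L\to\Z/p^2\Z$. Now $\lambda(R)\le p\Z/p^2\Z$, so $R'R^p\le\ker\lambda$. On the other hand, $\lambda(g)$ generates $\Z/p^2\Z$, so $\lambda(g^p)\ne0$.
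\end{proof}

\section{Proof of Theorem A}

The main part of Theorem A is the following result, in which $G$ need not be solvable.

\begin{theorem}\label{unipotent}
Let $V$ be a faithful $G$-module, and let $N\trianglelefteq G$ act unipotently on $V$. Then $\dl(N)\le2m(G,V)-2$.
\end{theorem}

\begin{proof}
Put $m=m(G,V)$ and $\Delta=\Delta(N)$, and recall that $N$ is nilpotent. Define normal subgroups of $G$ by
$$N_1=N,\qquad N_2=N',\qquad N_{i+1}=\gamma_3(N_i)\quad(i\ge2),$$
and define ideals of $\Z G$ by $J_0=\Z G$ and $J_i=J_{i-1}\Delta(N_i)$ for $i\ge1$. We call $u\in V$ $i$-critical if
$$J_iu\neq0\quad\text{and}\quad J_i\Delta u=0.$$

Step 1. For all $i\ge1$ we have $\Delta(N_i)\subseteq J_{i-1}\Delta$ and $\Delta(N_i')\subseteq J_i$.

The first inclusion is clear for $i=1$, and for $i=2$ it follows from \eqref{powers}, as $J_1=\Delta$. Suppose that it holds for some $i\ge2$. Then $\Delta(N_i)\subseteq J_{i-1}$, and by \eqref{powers},
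$$\Delta(N_{i+1})\subseteq\Delta(N_i)^3\subseteq J_{i-1}\,\Delta(N_i)\,\Delta=J_i\Delta.$$
This proves the first inclusion for all $i$. The second follows, since $\Delta(N_i')\subseteq\Delta(N_i)^2\subseteq J_{i-1}\Delta(N_i)=J_i$.

Step 2. If $J_iV\ne0$, then $V$ contains an $i$-critical element.

As $N$ acts unipotently, there is a largest $k\ge0$ with $J_i\Delta^kV\neq0$. Choose $u\in\Delta^kV$ with $J_iu\ne0$. Then $J_i\Delta u\subseteq J_i\Delta^{k+1}V=0$.

Step 3. If $i\ge1$ and $u$ is $i$-critical, then there is an $(i-1)$-critical element $w$ with $|Gw|<|Gu|$.

We have $J_{i-1}\Delta(N_i)u=J_iu\ne0$. Hence we can choose $B\trianglelefteq G$ minimal subject to
$$B\le N_i\quad\text{and}\quad J_{i-1}\Delta(B)u\neq0.$$
Since $B>1$ and $N$ is nilpotent, we have $[N,B]<B$, and so $J_{i-1}\Delta([N,B])u=0$ by the choice of $B$. Moreover, $J_{i-1}\Delta(B)\Delta u\subseteq J_i\Delta u=0$. Thus Lemma \ref{ideals}(c) yields
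\begin{equation}\label{key}
J_{i-1}\,\Delta\,\Delta(B)\,u=0.
\end{equation}
By Step 1 we have $\Delta(B)\subseteq\Delta(N_i)\subseteq J_{i-1}\Delta$, and so \eqref{key} shows that $\Delta(B)^2u=0$.

By Lemma \ref{ideals}(a), there exists $b\in B$ such that $w=(b-1)u$ satisfies $J_{i-1}w\ne0$. By \eqref{key} we have $J_{i-1}\Delta w=0$, so $w$ is $(i-1)$-critical. Finally, $|Gw|<|Gu|$ by Lemma \ref{quadratic}.

Step 4. Final conclusion.

Suppose that $J_mV\neq0$. By Steps 2 and 3, there are $u_m,u_{m-1},\dots,u_0\in V$ with
$$|Gu_m|>|Gu_{m-1}|>\cdots>|Gu_0|.$$
This gives $m+1$ different orbit sizes, a contradiction. Hence $J_mV=0$.

If $m=1$, this says that $N$ acts trivially, so that $N=1$. Let $m\ge2$. By Step 1, the group $N_m'$ acts trivially on $V$, and so $N_m'=1$. As $N_2=N'$ and $N_{i+1}\ge N_i''$ for $i\ge2$, we have $N_m\ge N^{(2m-3)}$. Therefore $N^{(2m-2)}=1$, as desired.
\end{proof}

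\begin{proof}[Proof of Theorem A]
We may assume that $V\neq0$. Let $X_1,\dots,X_n$ be the factors of a composition series of the $G$-module $V$, and put $N=\bigcap_iC_G(X_i)$. Then $\Delta(N)^nV=0$, so $\dl(N)\le2m-2$ by Theorem \ref{unipotent}. If $G$ and $V$ are $p$-groups, then $N=G$, and we are done.

In general, let $r_i$ be the characteristic of $X_i$. By Lemma \ref{lift}, the orbit sizes of $G$ on $X_i$ have at most $m$ different $r_i'$-parts. So $\dl(G/C_G(X_i))\le C_1\log m+C_2$ by Theorem \ref{keller}. The group $G/N$ embeds into the direct product of the groups $G/C_G(X_i)$, and hence its derived length satisfies the same bound. As $\dl(G)\le\dl(G/N)+\dl(N)$, the proof is complete.
\end{proof}

\section{Modules with few stabilizers}

In this section, we carry out the first of the two constructions. We work with modules for a free group, because different rounds of the construction will use different finite quotients of it.

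\begin{proposition}\label{cover}
Let $F$ be a nontrivial free group of finite rank, and let $R\trianglelefteq F$ be such that $F/R$ is a finite $p$-group. Let $q=p^e$ with $e\ge1$. Let $S$ be an $\Fp F$-module on which $R'$ acts trivially, and assume that
$$(a_1-1)\cdots(a_q-1)S=0\quad\text{for all }a_1,\dots,a_q\in R.$$
Then $S$ is a quotient of an $\Fp F$-module $U$ with the following properties.
\begin{enumerate}[(a)]
\item $F$ induces a $p$-group on $U$.
\item If $u\in U-C_U(R)$, then $C_F(u)=R'R^{p^i}$ for some $i$ with $1\le i\le e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Step 1. The module $U$.

Put $G=F/R'R^q$ and $A=R/R'R^q$. The group $R$ is free of some finite rank $r\ge1$, so $A\cong(\Z/q\Z)^r$, and $G$ is a finite $p$-group. In characteristic $p$ we have $a^q-1=(a-1)^q$. Hence $R^q$ acts trivially on $S$, and $S$ is a $G$-module.

Let $I$ be the augmentation ideal of $\Fp A$. As $A\trianglelefteq G$, the set $I^q\,\Fp G$ is an ideal of $\Fp G$, and by hypothesis it annihilates $S$. So $S$ is a quotient of a direct sum $U$ of finitely many copies of $\Fp G/I^q\,\Fp G$. Clearly (a) holds.

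Step 2. The stabilizers in $A$.

Let $a_1,\dots,a_r$ be a basis of $A$ and put $x_j=a_j-1$. Then $\Fp A$ is the polynomial ring in $x_1,\dots,x_r$ modulo the ideal generated by $x_1^q,\dots,x_r^q$. Therefore
$$\Lambda:=\Fp A/I^q\cong\Fp[x_1,\dots,x_r]/(x_1,\dots,x_r)^q.$$
Since $\Fp G$ is free over $\Fp A$, the module $U$ is free over $\Lambda$.

Let $0\neq u\in U$, and let $k$ be the integer with $u\in I^kU-I^{k+1}U$, so that $0\le k<q$. Let $1\ne a\in A$, and write $a=a_0^{p^s}$ with $a_0\in A-A^p$ and $0\le s<e$. Then $a_0-1$ has nonzero linear part, and so the lowest homogeneous part of $a-1=(a_0-1)^{p^s}$ has degree exactly $p^s$. As the polynomial ring has no zero divisors, we see that
$$(a-1)u=0\quad\text{if and only if}\quad k+p^s\ge q.$$
Thus $C_A(u)=A^{p^i}$, where $i\ge0$ is minimal with $p^i\ge q-k$. We have $i\le e$, and if $u\notin C_U(R)$, then $i\ge1$.

Step 3. Final conclusion.

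Let $u\in U-C_U(R)$. By Step 2, it remains to show that $C_F(u)\le R$. Otherwise, as $F/R$ is a $p$-group, there is $g\in C_F(u)-R$ with $g^p\in R$. By Step 2, $g^p\in C_R(u)\le R'R^p$, which contradicts Lemma \ref{relation}.
\end{proof}

\section{Proof of Theorem C}

We now equalize the orbit sizes of the vectors about which Proposition \ref{cover} says nothing. To do so, we enlarge the acting group by a normal subgroup $E$. It is chosen so that the $E$-orbit of such a vector is small exactly to the extent that its orbit under the original group is large.

\begin{proof}[Proof of Theorem C]
Choose a free group $F$ of finite rank which maps onto $H$, and let $R_j$ be the inverse image of $H_j$ in $F$. Thus $R_0=F$, and $R_{j-1}/R_j\cong H_{j-1}/H_j$ for $j=1,\dots,d$.

Step 1. The modules $S_j$ and $U_j$.

By downward induction, we define $\Fp F$-modules $S_d,U_d,S_{d-1},\dots,U_1,S_0$ such that $R_j$ acts trivially on $S_j$. We start with the regular module $S_d=\Fp H$.

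Let $1\le j\le d$, and suppose that $S_j$ has been defined. The group $R_{j-1}$ acts on $S_j$ through the abelian group $H_{j-1}/H_j$, and $p^{e_j}\ge\ell(H_{j-1}/H_j)$. So Proposition \ref{cover} applies with $R=R_{j-1}$ and $e=e_j$. Let $U_j$ be the resulting module, and fix an epimorphism $U_j\to S_j$.

Put $M_j=C_{U_j}(R_{j-1})$, which is a submodule of $U_j$, and let $\Omega_j$ be the set of one-dimensional subspaces of $M_j$. For $x\in\Omega_j$, let $F_x$ be the stabilizer of $x$ in $F$. As $F$ induces a $p$-group on $U_j$, the group $F_x$ fixes every vector in $x$, and
$$|F:F_x|=p^{w(x)}$$
for an integer $w(x)\ge0$ which depends only on the $F$-orbit of $x$. Let $S_{j-1}$ be the permutation module with basis
$$\{(x,i)\mid x\in\Omega_j,\ 1\le i\le w(x)\},$$
where $g(x,i)=(gx,i)$ for $g\in F$. Then $R_{j-1}$ acts trivially on $S_{j-1}$, as required. For $x\in\Omega_j$, let $S(x)$ be the span of the basis vectors $(x,i)$. Then
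\begin{equation}\label{Sx}
S_{j-1}=\bigoplus_{x\in\Omega_j}S(x),\qquad|S(x)|=|F:F_x|,\qquad\text{and $F_x$ acts trivially on $S(x)$.}
\end{equation}
Note that $F$ acts trivially on $M_1$, so that $S_0=0$.

Step 2. The group $P$.

Put $V_j=U_1\oplus\cdots\oplus U_j$ for $1\le j\le d$, put $V_0=V_{-1}=0$, and let $V=V_d$. For $2\le j\le d$, the projection $V_{j-1}\to U_{j-1}$ followed by $U_{j-1}\to S_{j-1}$ is an epimorphism of $F$-modules $V_{j-1}\to S_{j-1}$. For $j=1$ we use the zero map $V_0\to S_0$. For $x\in\Omega_j$, let
$$\tau_x:V_{j-1}\to S(x)$$
be the $x$-component of this epimorphism. Then $\tau_x$ is surjective, it vanishes on $V_{j-2}$, and
\begin{equation}\label{equivariant}
\tau_{gx}(gy)=g\,\tau_x(y)\quad\text{for all }g\in F\text{ and }y\in V_{j-1}.
\end{equation}

Let $\E$ be the space of all linear maps $\varphi:V\to V$ such that, for $j=1,\dots,d$,
$$\varphi(V_j)\subseteq V_{j-1}\qquad\text{and}\qquad\tau_x(\varphi(x))=0\ \text{ for all }x\in\Omega_j.$$
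A product of two elements of $\E$ maps $V_j$ into $V_{j-2}$ for all $j$, and hence lies in $\E$. So $\E$ is a nilpotent algebra, and $E=1+\E$ is a $p$-subgroup of $\GL(V)$.

Let $\bar F$ be the image of $F$ in $\GL(V)$. It is a $p$-group by Proposition \ref{cover}(a), and it normalizes $E$ by \eqref{equivariant}. Hence
$$P=E\bar F\le\GL(V)$$
is a $p$-group, and $V$ is a faithful $P$-module. The group $E$ acts trivially on $V/V_{d-1}\cong U_d$. Thus $P$ acts on the quotient $S_d=\Fp H$ of $U_d$ and induces $H$ on it. So $H$ is a quotient of $P$.

For the next two steps, fix $0\ne v\in V$. Write $v=u+v'$ with $0\neq u\in U_j$ and $v'\in V_{j-1}$, where $1\le j\le d$. Put
$$Y=\begin{cases}V_{j-1}&\text{if }u\notin M_j,\\ \ker\tau_x&\text{if }u\in M_j\text{ and }x=\langle u\rangle.\end{cases}$$

Step 3. We have $Ev=v+Y$.

If $\varphi\in\E$, then $\varphi(u)\in Y$ by the definition of $\E$, and $\varphi(v')\in V_{j-2}\subseteq Y$. Hence $Ev\subseteq v+Y$.

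Conversely, let $y\in Y$. For every $z\in\Omega_j$, choose a linear map $\psi_z:U_j\to S(z)$ with
$$\psi_z(z)=0\quad\text{and}\quad\psi_z(u)=\tau_z(y).$$
This is possible if $u\notin z$. It is also possible if $u\in z$, because then $\tau_z(y)=0$. The map $V_{j-1}\to\bigoplus_zS(z)$ is surjective. So, extending $u$ to a basis of $U_j$, we find a linear map $\varphi:U_j\to V_{j-1}$ with $\varphi(u)=y$ and $\tau_z\varphi=\psi_z$ for all $z\in\Omega_j$. Extend $\varphi$ to $V$ by letting it vanish on $U_i$ for all $i\ne j$. Then $\varphi\in\E$ and $(1+\varphi)v=v+y$.

Step 4. We have $|Pv|=|Y|\,|F:C_F(u)|$.

As $E\trianglelefteq P$, the orbit $Pv$ is the disjoint union of the different $F$-translates of $Ev=v+Y$. So it suffices to show that the stabilizer of $v+Y$ in $F$ is $C_F(u)$.

If $g\in F$ stabilizes $v+Y$, then reading modulo $V_{j-1}$ gives $gu=u$. Conversely, let $gu=u$. If $u\notin M_j$, then $v+Y=u+V_{j-1}$, which is stabilized by $g$. If $u\in M_j$ and $x=\langle u\rangle$, then $g\in F_x$. By \eqref{Sx} and \eqref{equivariant}, we then have $\tau_x(gy)=\tau_x(y)$ for all $y\in V_{j-1}$. Hence $g$ stabilizes
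$$v+Y=\{u+y\mid y\in V_{j-1},\ \tau_x(y)=\tau_x(v')\}$$
in this case as well.

Step 5. Final conclusion.

If $u\in M_j$ and $x=\langle u\rangle$, then $C_F(u)=F_x$ and $|Y|=|V_{j-1}|/|S(x)|$. So by Step 4 and \eqref{Sx},
$$|Pv|=|V_{j-1}|,$$
independently of $u$. If $u\notin M_j$, then by Step 4 and Proposition \ref{cover}(b),
$$|Pv|=|V_{j-1}|\,\big|F:R_{j-1}'R_{j-1}^{p^i}\big|\quad\text{for some $i$ with }1\le i\le e_j.$$
Thus the vectors in $V_j-V_{j-1}$ account for at most $1+e_j$ orbit sizes. The orbit of $0$ has size $1=|V_0|$, a value which has already been counted for $j=1$. Therefore $m(P,V)\le d+e_1+\cdots+e_d$, and the proof is complete.
\end{proof}

\begin{remark}\label{quotients}
The module $V$ has the regular module $\Fp H$ as a quotient. Every subgroup of $H$ is the stabilizer of a vector in $\Fp H$, so $P$ has $1+\log_p|H|$ orbit sizes on this quotient. Hence the number of orbit sizes can grow enormously on passing to a quotient module. This is why Lemma \ref{lift} and the refined form of Theorem \ref{keller} are used in the proof of Theorem A.
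\end{remark}

\section{Proofs of Theorem B and Corollary D}

It remains to apply Theorem C to a suitable group.

\begin{proof}[Proof of Theorem B]
Let $n=2^{d-1}+1$, and let $H$ be the group of upper unitriangular $n\times n$ matrices over $\Fp$. For $0\le j\le d$, let $H_j$ consist of the matrices $1+X\in H$ with $X_{ab}=0$ whenever $b-a<2^j$. It is well known that $H_j=H^{(j)}$ (see \cite[III.16]{Hu}). Since $H_{d-1}>H_d=1$, we have $\dl(H)=d$.

Each factor $H_{j-1}/H_j$ is elementary abelian, and its rank $r$ satisfies $1\le r\le n(n-1)/2\le4^{d-1}$. Hence
$$\ell(H_{j-1}/H_j)=r(p-1)+1\le4^{d-1}p\le p^e,\qquad\text{where }e=1+\left\lceil\frac{2d-2}{\log p}\right\rceil.$$
Apply Theorem C with $e_1=\cdots=e_d=e$. The resulting group $P$ has $H$ as a quotient, so $\dl(P)\ge d$, and $m(P,V)\le d(1+e)$. Finally, $1+e\le2d$ for every $p$, and $1+e\le3$ if $p\ge4^{d-1}$.
\end{proof}

\begin{proof}[Proof of Corollary D]
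The upper bound is immediate from Theorem A. The lower bound is trivial for $m\le2$. For $m\ge3$, apply Theorem B with $d=\lfloor m/3\rfloor$ and any prime $p\ge4^{d-1}$.
\end{proof}

\section{Outlook}

We close with some questions which our results do not answer.

First, by Corollary D the ratio $\delta(m)/m$ lies asymptotically between $1/3$ and $2$. We do not know whether it converges. In particular, we do not know whether the Taketa-type inequality $\dl(P)\le m(P,V)$ holds for all faithful modules of $p$-groups.

Second, fix the prime $p$. By Theorems A and B, the largest derived length of a $p$-group with at most $m$ orbit sizes on a faithful module in characteristic $p$ lies between $\lfloor\sqrt{m/2}\rfloor$ and $2m-2$. The loss in the lower bound comes from the chain of subgroups $R'R^{p^i}$ in Proposition \ref{cover}, and it would be interesting to know whether it can be avoided.

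Third, Theorem B does not give a counterexample to the logarithmic bound in the Taketa problem. The orbit sizes of $P$ on $V$ are character degrees of the semidirect product of the dual module with $P$, but that group has many other degrees. For example, it has the unitriangular group of degree $2^{d-1}+1$ as a quotient. What Theorem B shows is that a proof of the logarithmic bound, if there is one, must use more than the number of orbit sizes on a faithful module.

Finally, for abelian groups the orbits on elements and on conjugacy classes are the same. For nonabelian groups they are not, and \cite{Ke26a} shows that they can behave differently even in coprime actions. So let a $p$-group $P$ act, not necessarily coprimely, on a finite group $K$. Is the derived length of the permutation group induced by $P$ on the conjugacy classes of $K$ bounded in terms of the number of its orbit sizes? By Theorem B, such a bound would have to be at least linear.

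\begin{thebibliography}{99}

\bibitem{Ga} W.\ Gasch\"utz, \"Uber modulare Darstellungen endlicher Gruppen, die von freien Gruppen induziert werden, Math.\ Z.\ 60 (1954), 274--286.

\bibitem{Hu} B.\ Huppert, Endliche Gruppen I, Springer, Berlin, 1967.

\bibitem{IsCT} I.\ M.\ Isaacs, Character Theory of Finite Groups, Academic Press, New York, 1976.

\bibitem{Is08} I.\ M.\ Isaacs, Subgroups generated by small classes in finite groups, Proc.\ Amer.\ Math.\ Soc.\ 136 (2008), 2299--2301.

\bibitem{Ish} K.\ Ishikawa, On finite $p$-groups which have only two conjugacy lengths, Israel J.\ Math.\ 129 (2002), 119--123.

\bibitem{Ke02} T.\ M.\ Keller, Orbit sizes and character degrees, III, J.\ Reine Angew.\ Math.\ 545 (2002), 1--17.

\bibitem{Ke06} T.\ M.\ Keller, Derived length and conjugacy class sizes, Adv.\ Math.\ 199 (2006), 88--103.

\bibitem{Ke26a} T.\ M.\ Keller, Large orbits of $p$-groups on conjugacy classes, arXiv:2611.05904.

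\bibitem{Ke26b} T.\ M.\ Keller, Large orbits of $p$-groups on conjugacy classes of arbitrary finite groups, arXiv:2611.27916.

\bibitem{Ma} A.\ Mann, Elements of minimal breadth in finite $p$-groups and Lie algebras, J.\ Aust.\ Math.\ Soc.\ 81 (2006), 209--214.

\end{thebibliography}

\end{document}
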